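\documentclass[12pt]{amsart}
\usepackage[a4paper, total={156mm, 224mm}, centering]{geometry}
\numberwithin{equation}{section}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\sO{\mathcal{O}}
\def\sN{\mathcal{N}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\bc{\mathbf{c}}
\def\bu{\mathbf{u}}
\def\bw{\mathbf{w}}
\def\bz{\mathbf{z}}
\def\bU{\mathbf{U}}
\def\MPoly{\operatorname{MPoly}}
\def\Gal{\operatorname{Gal}}
\def\id{\operatorname{id}}
\def\olQ{\overline{\Q}}
\def\Kab{K^{\mathrm{ab}}}
\def\hc{h_{\mathrm{crit}}}

\title[The critical height over abelian extensions]{An elementary proof of the Bogomolov property for the critical height over abelian extensions}
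\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and $d\geq2$. G.-R.~Zhang proved that the moduli space of degree-$d$ polynomials has only finitely many $\Kab$-rational points of sufficiently small critical height. We give a short elementary proof, which also covers points of bounded degree over $\Kab$. A determinant estimate places one critical orbit, paired with a Galois conjugate, on a plane curve, and a first-order computation modulo $p$ shows that there is no such curve. No equidistribution theorem or classification of invariant subvarieties is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main theorem}
Let $\olQ\subseteq\C$ be the field of algebraic numbers, let $K$ be a number field, and write $\Kab\subseteq\olQ$ for the maximal abelian extension of $K$. Consider a polynomial $f\in\olQ[z]$ of degree $d\geq2$, and list the roots of $f'$ with multiplicity as $c_1,\ldots,c_{d-1}$. The \emph{critical height} of $f$ is
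\[
\hc(f)=\sum_{i=1}^{d-1}\hat{h}_f(c_i),\quad\text{where}\quad\hat{h}_f(x)=\lim_{n\to\infty}d^{-n}h(f^{\circ n}(x)).
\]
It is Galois-invariant, and it vanishes exactly when $f$ is \emph{postcritically finite} (PCF), that is, when all critical orbits are finite. It depends only on the class of $f$ in the moduli space $\MPoly^d$ of degree-$d$ polynomials modulo affine conjugacy.

We give a new proof of the following theorem of Zhang \cite[Theorem~1.1]{Zhang26}.
\begin{theorem}\label{thm:main}
For each number field $K$ and each $d\geq2$, there is $\epsilon_{K,d}>0$ such that only finitely many $\alpha\in\MPoly^d(\Kab)$ satisfy $\hc(\alpha)<\epsilon_{K,d}$, and all of these have $\hc(\alpha)=0$.
\end{theorem}

\subsection{Polynomials of bounded relative degree}
A polynomial is \emph{monic centered} if it has the form
\[
f(z)=z^d+a_{d-2}z^{d-2}+\cdots+a_0.
\]
We write $F(f)$ for the field generated by its coefficients over a field $F$. The argument naturally proves a stronger statement.
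\begin{theorem}\label{thm:deg}
For each number field $K$ and all integers $d\geq2$ and $m\geq1$, there is $\epsilon>0$ such that only finitely many monic centered $f\in\olQ[z]$ of degree $d$ satisfy
\[
[\Kab(f):\Kab]\leq m\quad\text{and}\quad\hc(f)<\epsilon.
\]
\end{theorem}
Theorem~\ref{thm:main} follows from the case $m=d-1$. Indeed, a class $\alpha\in\MPoly^d(\Kab)$ has at least one and at most $d-1$ monic centered representatives, and $\Gal(\olQ/\Kab)$ permutes them. So finitely many such $\alpha$ have $\hc(\alpha)<\epsilon$, and we take $\epsilon_{K,d}\in(0,\epsilon)$ below the positive values of $\hc$ on this finite set.

\subsection{Notation and conventions}
(1) For a number field $L$, we normalize the absolute value at a place $v\in M_L$ to extend the usual real or $p$-adic one on $\Q$, and $\C_v$ is a completed algebraic closure of $L_v$. Put
\[
n_v=\frac{[L_v:\Q_v]}{[L:\Q]}\quad\text{and}\quad\mu(W)=\sum_{v\in W}n_v\quad(W\subseteq M_L\text{ finite}).
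\]

\smallskip

(2) For a tuple $\bu=(u_i)$ in $L$, put $|\bu|_v=\max_i|u_i|_v$ and $\bu^q=(u_i^q)$. Its height is $h(\bu)=\sum_vn_v\log^+|\bu|_v$. For $u\in L^\times$, the product formula gives $h(u)=h(1/u)$, whence Liouville's inequality:
\begin{equation}\label{eq:liou}
|u|_v\leq\theta\ \text{ for all }v\in W\quad\Longrightarrow\quad\mu(W)\log(1/\theta)\leq h(u).
\end{equation}

\smallskip

(3) Critical points are always finite. A \emph{critical orbit} of $f$ is a sequence $x_n=f^{\circ n}(x_0)$ ($n\geq0$) with $f'(x_0)=0$.

\subsection{Strategy of the proof}
Suppose that Theorem~\ref{thm:deg} fails along a sequence of polynomials $f$, and follow one long critical orbit $(x_n)$ of each. Fix a suitable prime $p$. The local Kronecker--Weber theorem provides $q\in\{1,p\}$ and a Galois conjugate $(g,y_0)$ of $(f,x_0)$, with $g\neq f$ if $q=1$, such that $y_n=g^{\circ n}(y_0)$ is close to $x_n^q$ at a positive proportion of the places above $p$.

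Consider a determinant $\det(x_n^iy_n^l)$ whose columns are indexed by the pairs with $i+ql<D$. Its height is $O(D^2\log D)$, because $\hc(f)$ is small. At the places just mentioned it is at most $e^{-cD^3}$, for some $c>0$. So it vanishes for large $D$, and in the limit the points $(x_n,y_n)$ lie on a curve. The same comparison for a Vandermonde determinant gives a place at which the $x_n$ have distinct reductions.

Now divide $y_n-x_n^q$ by a suitable element $\pi$ and reduce. The resulting sequence $\xi_n$ satisfies an affine recursion. The curve and the critical point force $\xi_n$ to be a polynomial function of the reduction of $x_n$. We obtain a functional equation for this polynomial, which is refuted by differentiating once and comparing leading coefficients.

\subsection{Earlier work}
Ingram \cite{Ingram12} proved that PCF polynomials of degree $d$ form a set of bounded height in $\MPoly^d$. The proof of Theorem~\ref{thm:main} in \cite{Zhang26} constructs a nef adelic line bundle on a compactified family of critical divisors. It then uses Yuan's equidistribution theorem \cite{Yuan08} and the method of Ji--Song--Xie \cite{JSX26} to produce bi-finite correspondences. These are excluded by means of the structure of invariant subvarieties of split maps (see \cite{MS14}) and the uniform bound of Favre--Gauthier \cite{FG22} for intertwined classes. None of these ingredients is needed here. The paper \cite{Zhang26} also contains a theorem on marked points in one-parameter families, which we do not discuss. Independently, Ingram--Mello \cite{IM26} proved the finiteness of monic centered PCF polynomials over the cyclotomic closure of $K$, using sums of roots of unity.

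Several of our tools are borrowed. The choice between a Frobenius element and an inertia element (Lemma~\ref{lem:cong}) is due to Amoroso--Dvornicich \cite{AD00} and Amoroso--Zannier \cite{AZ00}. The idea that such congruences force a small point and its conjugate to satisfy an algebraic relation is carried out, by equidistribution, in \cite{FP26,JSX26,Zhang26}. Lemma~\ref{lem:loc} is a variant of estimates of Branner--Hubbard \cite{BH88} and Ingram \cite{Ingram12}. Products of iterates were used to estimate determinants by Baker--Rumely \cite{BR06} and Baker \cite{Baker06}, and recently by Mello \cite{Mello26}. Finally, \S~\ref{sec:rigid} is in the spirit of Buium's work on $p$-jets and on invariant forms modulo $p$ \cite{Buium96,Buium05}, and it uses the classical device of dividing the derivative of a Frobenius lift by $p$ (see \cite{DI87}). Our contribution is to work along a single orbit, so that no parameter variety appears, and to replace the classification theorems by Proposition~\ref{prop:rigid}.

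\subsection*{Organization}
The height estimates are in \S~\ref{sec:height}. The congruence lemma and the computation modulo $p$ are in \S~\ref{sec:cong}. These two sections are independent, and \S~\ref{sec:proof} combines them to prove Theorem~\ref{thm:deg}.

\section{Heights along a critical orbit}\label{sec:height}
From now on, the degree $d\geq2$ is fixed.

\subsection{Local estimates}
For $f\in\C_v[z]$ of degree $d$ with critical points $c_1,\ldots,c_{d-1}$, put
\[
\hat{\lambda}_{f,v}(x)=\lim_{n\to\infty}d^{-n}\log^+|f^{\circ n}(x)|_v\quad\text{and}\quad\Lambda_v(f)=\sum_{i=1}^{d-1}\hat{\lambda}_{f,v}(c_i).
\]
These quantities are nonnegative, and $\hat{\lambda}_{f,v}\circ f=d\hat{\lambda}_{f,v}$. If $f$ and its critical points are defined over a number field $L$, then $\hat{h}_f=\sum_vn_v\hat{\lambda}_{f,v}$ on $L$ \cite[Theorem~3.29]{Silverman07}, so
\begin{equation}\label{eq:sum}
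\hc(f)=\sum_{v\in M_L}n_v\Lambda_v(f).
\end{equation}

\begin{lemma}\label{lem:loc}
\textup{(1)} There are constants $C_v\geq0$ $(v\in M_\Q)$, depending only on $d$ and zero for all but finitely many $v$, such that the coefficients $a_i$ and any critical orbit $(x_n)$ of a monic centered $f\in\C_v[z]$ of degree $d$ satisfy
\[
\log^+|a_i|_v\leq2d\Lambda_v(f)+C_v\quad\text{and}\quad\log^+|x_n|_v\leq(d^n+2)\Lambda_v(f)+C_v.
\]

\textup{(2)} For each $N\geq1$, there are only finitely many monic centered $f\in\C[z]$ of degree $d$ all of whose critical orbits have at most $N$ elements.
\end{lemma}
\begin{proof}
(1) Write $O_v(1)$ for a quantity that is bounded in terms of $d$ and $v$, by a bound which is zero for all but finitely many $v$. Parametrize $f$ by
\[
f(z)=b^d+d\int_0^z\prod_{i=1}^{d-1}(t-c_i)\,\mathrm{d}t,\qquad c_1+\cdots+c_{d-1}=0,
\]
and set $\rho=\log^+|(b,\bc)|_v$. Since $a_i$ is a form of degree $d-i$ in $(b,\bc)$ over $\Q$,
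\begin{equation}\label{eq:coef}
\log^+|a_i|_v\leq(d-i)\rho+O_v(1).
\end{equation}
Hence, once $\log|z|_v$ exceeds $\rho+O_v(1)$, we have $|f(z)|_v=|z|_v^d$ if $v$ is finite, and $|f(z)|_v\geq|z|_v^d/2\geq|z|_v$ otherwise. By iteration, $\hat{\lambda}_{f,v}(z)\geq\log|z|_v-O_v(1)$ for such $z$. Therefore
\begin{equation}\label{eq:esc}
\log^+|z|_v\leq\hat{\lambda}_{f,v}(z)+\rho+O_v(1)\quad\text{for all }z\in\C_v.
\end{equation}

The critical values $f(c_i)$ are forms of degree $d$ in $(b,\bc)$ over $\Q$. If they all vanish and $f$ has $r$ distinct roots, then counting the roots of $f'$ gives $d-1=d-r$; so $f=z^d$ and $(b,\bc)=0$. The Nullstellensatz on the hyperplane $\sum c_i=0$, followed by \eqref{eq:esc}, now yields
\[
d\rho\leq\max_i\log^+|f(c_i)|_v+O_v(1)\leq d\Lambda_v(f)+\rho+O_v(1).
\]
Thus $\rho\leq2\Lambda_v(f)+O_v(1)$. Substitute this in \eqref{eq:coef} and \eqref{eq:esc}.

(2) The corresponding parameters $(b,\bc)$ form an algebraic subset of $\C^d$. On this subset $\Lambda_\infty(f)=0$, so $\rho$ is bounded. A bounded algebraic subset of $\C^d$ is finite.
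\end{proof}

\subsection{Determinants}
Call a finite set $I\subseteq\Z_{\geq0}^2$ a \emph{lower set} if $(i,l)\in I$ implies $(i',l')\in I$ whenever $0\leq i'\leq i$ and $0\leq l'\leq l$. Given sequences $(x_n)$ and $(y_n)$ and a set $\sN\subseteq\Z_{\geq0}$ with $\#\sN=\#I$, define, up to sign,
\[
\Delta_{I,\sN}=\det\left(x_n^iy_n^l\right)_{n\in\sN,\,(i,l)\in I}.
\]
A direct expansion would bound its height with a main term of order $D\cdot\#I$, where $D$ bounds the exponents. Along critical orbits, $D$ can be replaced by $\log D$.

\begin{lemma}\label{lem:det}
Let $(x_n)$ and $(y_n)$ be critical orbits of monic centered $f,g\in\olQ[z]$ of degree $d$. Let $D\geq2$, and let $I\subseteq\{0,\ldots,D-1\}^2$ be a lower set. Then
\[
h(\Delta_{I,\sN})\leq C\cdot\#I\cdot\log D+C'\cdot\bigl(\hc(f)+\hc(g)\bigr),
\]
where $C$ depends only on $d$, and $C'$ only on $d$, $D$ and $\sN$.
\end{lemma}
\begin{proof}
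For $0\leq i<D$ with base-$d$ expansion $i=\sum_ki_kd^k$, the polynomials
\[
F_i=\prod_k(f^{\circ k})^{i_k}\quad\text{and}\quad G_i=\prod_k(g^{\circ k})^{i_k}
\]
are monic of degree $i$. As $I$ is a lower set, unitriangular column operations give
\[
\Delta_{I,\sN}=\det\bigl(F_i(x_n)G_l(y_n)\bigr)=\det\Bigl(\prod_kx_{n+k}^{i_k}\,y_{n+k}^{l_k}\Bigr).
\]
Put $N=D+\max\sN$ and $\bu=(x_0,\ldots,x_N,y_0,\ldots,y_N)$. Each entry of the last matrix is a monomial in $\bu$ of degree at most $2(d-1)\lceil\log_dD\rceil$. Expanding the determinant, we get
\[
h(\Delta_{I,\sN})\leq\log\bigl((\#I)!\bigr)+\#I\cdot2(d-1)\lceil\log_dD\rceil\,h(\bu).
\]
The first term is at most $2\,\#I\log D$. By Lemma~\ref{lem:loc}(1) and \eqref{eq:sum},
\[
h(\bu)\leq2\sum_{v\in M_\Q}C_v+(d^N+2)\bigl(\hc(f)+\hc(g)\bigr).\qedhere
\]
\end{proof}

\section{Congruences and invariant curves}\label{sec:cong}
\subsection{Inertia and Frobenius}
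The local Kronecker--Weber theorem states that every finite abelian extension of $\Q_p$ lies in $\Q_p(\zeta)$ for some root of unity $\zeta$ \cite[Chapter~V, Corollary~1.9]{Neukirch99}. It has the following well-known consequence; cf.~\cite{AD00,AZ00}.

\begin{lemma}\label{lem:cong}
Let $\fp$ be a place of $K$ with $K_\fp=\Q_p$, and let $E/K$ be a finite abelian extension. Put $\delta_0=p^{-1/(p-1)}$. There are $q\in\{1,p\}$ and $\gamma\in\Gal(E/K)$, with $\gamma\neq\id$ if $q=1$, such that
\[
|\gamma(u)-u^q|_v\leq\delta_0\max\{1,|u|_v\}^{q+1}
\]
for all $u\in E$ and all places $v\mid\fp$ of $E$.
\end{lemma}
\begin{proof}
The group $\Gal(E/K)$ is abelian and permutes the places above $\fp$ transitively, so it suffices to treat one place $v$. We shall take $\gamma$ in the decomposition group $\Gal(E_v/\Q_p)$. Then $\gamma$ is an isometry, and passing from $u$ to $1/u$ reduces the inequality to the case $|u|_v\leq1$.

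Choose a root of unity $\zeta$ of minimal order $n$ with $E_v\subseteq\Q_p(\zeta)$. The ring of integers of $\Q_p(\zeta)$ is $\Z_p[\zeta]$. If $p\nmid n$, take $q=p$ and $\gamma:\zeta\mapsto\zeta^p$; then $\gamma(u)\equiv u^p\pmod p$ on $\Z_p[\zeta]$. If $p\mid n$, take $q=1$. By minimality, some $\gamma\in\Gal(\Q_p(\zeta)/\Q_p(\zeta^p))$ is nontrivial on $E_v$. Since $\gamma(\zeta)/\zeta$ is a $p$-th root of unity, $|\gamma(\zeta)-\zeta|_v\leq\delta_0$, and so $|\gamma(u)-u|_v\leq\delta_0$ on $\Z_p[\zeta]$.
\end{proof}

\subsection{A first-order obstruction}\label{sec:rigid}
We begin with a statement in characteristic $p$.

\begin{lemma}\label{lem:graph}
Let $k$ be an algebraically closed field of characteristic $p>d$. Let $\phi\in k[X]$ have degree $d$, and let $(c_n)_{n\geq0}$ be a critical orbit of $\phi$ whose terms are pairwise distinct.

\textup{(1)} If $T\in k[X]$ satisfies $(T\circ\phi)\,\phi'=(\phi')^e\,T$ for some $e\geq2$, then $T=0$.

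\textup{(2)} Let $A=(\phi')^q$ with $q\geq1$, and let $B\in k[X]$. Suppose that a sequence $(\xi_n)$ in $k$ and a nonzero $Q\in k[X,Y]$ satisfy
\[
\xi_{n+1}=A(c_n)\xi_n+B(c_n)\quad\text{and}\quad Q(c_n,\xi_n)=0\quad\text{for all large }n.
\]
Then there is $S\in k[X]$ such that $\xi_n=S(c_n)$ for all large $n$, and $S\circ\phi=AS+B$.
\end{lemma}
\begin{proof}
(1) We have $T(c_{n+1})=\phi'(c_n)^{e-1}T(c_n)$ and $\phi'(c_0)=0$. So $T$ vanishes at the infinitely many points $c_1,c_2,\ldots$.

(2) The elements of $k(X)[Y]$ that vanish at $(c_n,\xi_n)$ for all large $n$ form a nonzero proper ideal. Let $R=\sum_{i=0}^sR_i(X)Y^i$ be its monic generator, of degree $s\geq1$. The polynomial $R(\phi,AY+B)$ lies in this ideal and has leading term $A^sY^s$, so it equals $A^sR$. Equivalently,
\begin{equation}\label{eq:R}
R(\phi(X),Y)=\sum_{i=0}^sR_i(X)\,A(X)^{s-i}\,(Y-B(X))^i.
\end{equation}
If $H$ is the least common denominator of the $R_i$, then $H\circ\phi$ is that of the $R_i\circ\phi$. By \eqref{eq:R}, $H\circ\phi$ divides $H$. Hence $H$ is constant, and $R\in k[X,Y]$.

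Since $A(c_0)=0$, setting $X=c_0$ in \eqref{eq:R} gives $R(c_1,Y)=(Y-B(c_0))^s$. Moreover, if $R(c_n,Y)=(Y-\eta)^s$, then \eqref{eq:R} gives $R(c_{n+1},Y)=(Y-B(c_n)-A(c_n)\eta)^s$. So $R(c_n,Y)$ has a single root for every $n\geq1$, and for large $n$ this root is $\xi_n$. Write $s=rs'$, with $r$ a power of $p$ and $p\nmid s'$. The coefficient of $Y^{s-r}$ in $(Y-\xi_n)^s=(Y^r-\xi_n^r)^{s'}$ is $-s'\xi_n^r$. Thus, with $S=-R_{s-r}/s'$,
\begin{equation}\label{eq:S}
\xi_n^r=S(c_n)\quad\text{for all large }n.
\end{equation}

Now let $r\geq1$ be the least power of $p$ for which \eqref{eq:S} holds with some $S\in k[X]$. Then $S\circ\phi=A^rS+B^r$, because the two sides agree at infinitely many $c_n$. If $r>1$, differentiation gives $(S'\circ\phi)\,\phi'=(\phi')^{qr}S'$, so $S'=0$ by (1). Then $S$ is a $p$-th power in $k[X]$, contrary to the minimality of $r$. Hence $r=1$.
\end{proof}

Let $\Omega$ be an algebraically closed field of characteristic zero. Let $\sO$ be a valuation ring of $\Omega$, of any rank, with maximal ideal $\fm$ and residue field $k$ of characteristic $p>d$. The field $k$ is algebraically closed. A bar denotes reduction modulo $\fm$.

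\begin{proposition}\label{prop:rigid}
Let $f=z^d+\sum_{i\leq d-2}a_iz^i$ and $g=z^d+\sum_{i\leq d-2}b_iz^i$ lie in $\sO[z]$. Let $x_0,y_0\in\sO$, and put $x_n=f^{\circ n}(x_0)$ and $y_n=g^{\circ n}(y_0)$. Let $q\in\{1,p\}$, and assume that
\begin{enumerate}
\item[(i)] $\bar{b}_i=\bar{a}_i^q$ for all $i$, and $\bar{y}_0=\bar{x}_0^q$;
\item[(ii)] $f'(x_0)=0$, and the $\bar{x}_n$ are pairwise distinct;
\item[(iii)] $g\neq f$ if $q=1$.
\end{enumerate}
Then no nonzero $P\in\Omega[X,Y]$ vanishes at all the points $(x_n,y_n)$.
\end{proposition}
\begin{proof}
Put $\phi=\bar{f}$, $c_n=\bar{x}_n$ and $A=(\phi')^q$. By (i), $A$ is the reduction of $g'(X^q)$, and $\bar{y}_n=c_n^q$ for all $n$. By (ii), we can fix $N$ such that $A(c_n)\neq0$ for $n\geq N$. The elements
\begin{equation}\label{eq:gen}
b_i-a_i^q\quad(0\leq i\leq d-2),\qquad y_N-x_N^q,\qquad\text{and, if $q=p$, also }p
\end{equation}
generate a principal ideal $\pi\sO\subseteq\fm$, and $\pi\neq0$ by (iii). The polynomial
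\[
\widetilde{B}(X)=\frac{g(X^q)-f(X)^q}{\pi}
\]
lies in $\sO[X]$; let $B$ be its reduction. Write $y_n=x_n^q+\pi u_n$. If $u_n\in\sO$, then expanding $g$ at $x_n^q$ gives
\[
u_{n+1}\in g'(x_n^q)u_n+\widetilde{B}(x_n)+\pi\sO.
\]
So for $n\geq N$ we have $u_n\in\sO$, and $\xi_n=\bar{u}_n$ satisfies $\xi_{n+1}=A(c_n)\xi_n+B(c_n)$.

Suppose that $P$ exists. Scale $P(X,X^q+\pi Y)$ so that its coefficients lie in $\sO$ and one of them is a unit. Its reduction is nonzero and vanishes at $(c_n,\xi_n)$ for $n\geq N$. Lemma~\ref{lem:graph}(2) provides $S\in k[X]$ with $\xi_n=S(c_n)$ for large $n$ and
\begin{equation}\label{eq:fun}
S\circ\phi=(\phi')^qS+B.
\end{equation}

We claim that
\begin{equation}\label{eq:B}
B=\sum_{i=0}^{d-2}\beta_iX^{qi},\quad\text{where }\beta_i=\overline{(b_i-a_i^q)/\pi}.
\end{equation}
This is clear if $q=1$. Let $q=p$, and put $t=\overline{p/\pi}$. Differentiating $\widetilde{B}$ and reducing, we find
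\[
B'=t\bigl(X^{p-1}(\phi')^p-\phi^{p-1}\phi'\bigr).
\]
The derivative of \eqref{eq:fun} therefore reads
\[
(T\circ\phi)\,\phi'=(\phi')^p\,T,\quad\text{where }T=S'+tX^{p-1}.
\]
By Lemma~\ref{lem:graph}(1), $T=0$. A derivative in $k[X]$ has no term in $X^{p-1}$, so $t=0$; that is, $p\in\pi\fm$. Since $f(X)^p\equiv X^{pd}+\sum_ia_i^pX^{pi}\pmod p$, the claim follows.

In particular, $\deg B<q(d-1)=\deg A$. If $S\neq0$, the leading coefficients in \eqref{eq:fun} give $1=d^q=d$ in $k$, which is impossible as $2\leq d<p$. So $S=0$. Then $B=0$, and all $\beta_i$ vanish. Also $\xi_n=A(c_{n-1})\cdots A(c_N)\xi_N$ vanishes for large $n$, so $\xi_N=0$. We have shown that every element in \eqref{eq:gen} lies in $\pi\fm$. This is absurd, because these elements generate $\pi\sO$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
It remains to prove Theorem~\ref{thm:deg}, from which Theorem~\ref{thm:main} was deduced in the introduction.

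\begin{proof}[Proof of Theorem~\ref{thm:deg}]
If the theorem fails, there are pairwise distinct monic centered polynomials $f_j$ ($j\geq1$) of degree $d$ with
\[
[\Kab(f_j):\Kab]\leq m\quad\text{and}\quad\hc(f_j)\to0.
\]
By Lemma~\ref{lem:loc}(2), we can choose a critical orbit of each $f_j$ so that the number of its elements tends to infinity with $j$. We suppress the index $j$, and write $f=z^d+\sum a_iz^i$ for the polynomial and $(x_n)$ for the orbit. Thus, for fixed $n\neq n'$,
\begin{equation}\label{eq:dist}
x_n\neq x_{n'}\quad\text{for all large }j.
\end{equation}
The symbol $o(1)$ refers to $j\to\infty$ with all auxiliary parameters fixed, and is uniform in the place $v$.

Infinitely many primes split completely in $K$. Fix one such prime $p>d$ with $C_p=0$ in Lemma~\ref{lem:loc}, and a place $\fp\mid p$ of $K$. Set
\[
\delta_0=p^{-1/(p-1)},\quad\delta=\delta_0^{1/(md)},\quad\text{and}\quad\mu_0=\frac{1}{2md\,[K:\Q]},
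\]
so that $1/p\leq\delta_0<\delta<1$.

\medskip

\textbf{Step 1. A congruent conjugate.}

Put $\bz=(a_0,\ldots,a_{d-2},x_0)$, and let $L/K$ be a finite Galois extension containing the coefficients and critical points of $f$. Apply Lemma~\ref{lem:cong} to $E=K(f)\cap\Kab$, and extend the resulting $\gamma$ to $L$. Passing to a subsequence, we may assume that $q$ is independent of $j$.

We show that for large $j$ there are a Galois conjugate $\bw=(b_0,\ldots,b_{d-2},y_0)$ of $\bz$ and a set $W\subseteq M_L$ of places above $\fp$ such that
\begin{equation}\label{eq:W}
\mu(W)\geq\mu_0,\qquad|\bz|_v\leq1+o(1)\quad\text{and}\quad|\bw-\bz^q|_v\leq\delta\quad(v\in W),
\end{equation}
and such that $g=z^d+\sum b_iz^i$ differs from $f$ if $q=1$.

Since $\Kab/K$ is Galois, $[K(f):E]=[\Kab(f):\Kab]\leq m$. So the set $Z$ of conjugates of $\bz$ over $E$ has at most $m(d-1)<md$ elements. Let $W_0$ be the set of places $v\mid\fp$ of $L$ at which $\Lambda_v(f^*)\leq\hc(f)^{1/2}$ for every conjugate $f^*$ of $f$ over $E$. By \eqref{eq:sum},
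\[
\mu(W_0)\geq\frac{1}{[K:\Q]}-m\,\hc(f)^{1/2}\geq md\,\mu_0\quad\text{for large }j.
\]
Let $v\in W_0$. As $C_p=0$, Lemma~\ref{lem:loc}(1) gives $|\bu|_v\leq1+o(1)$ for all $\bu\in Z$. With variables $T$ and $\bU=(U_1,\ldots,U_d)$, form
\[
\Pi=\prod_{\bu\in Z}(T-\bU\cdot\bu)\in E[T,\bU],
\]
and let $\Pi^{(q)}$ be obtained by raising its coefficients to the $q$-th power. In the $v$-adic Gauss norm, both
\[
\prod_{\bu\in Z}\bigl(T-\bU\cdot\gamma(\bu)\bigr)\quad\text{and}\quad\prod_{\bu\in Z}\bigl(T-\bU\cdot\bu^q\bigr)
\]
are within $\delta_0+o(1)$ of $\Pi^{(q)}$. For the first product this is Lemma~\ref{lem:cong}. For the second it follows from the congruence
\begin{equation}\label{eq:frob}
\Phi(X_1^q,\ldots,X_r^q)\equiv\Phi(X_1,\ldots,X_r)^q\pmod p\qquad(\Phi\in\Z[X_1,\ldots,X_r]).
\end{equation}
The substitution $T=\bU\cdot\bz^q$ annihilates the second product. Since the Gauss norm is multiplicative, we obtain
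\[
\prod_{\bu\in Z}|\bz^q-\gamma(\bu)|_v\leq\delta_0+o(1).
\]
There are fewer than $md$ factors, so for large $j$ one of them is at most $\delta$. By the pigeonhole principle, a single $\bw=\gamma(\bu)$ works on a subset $W\subseteq W_0$ with $\mu(W)\geq\mu_0$. This proves \eqref{eq:W}. Finally, $\bw=\tau(\bz)$ for some $\tau\in\Gal(L/K)$ that agrees with $\gamma$ on $E\subseteq K(f)$. If $q=1$, then $\tau$ is nontrivial on $K(f)$, so $g\neq f$.

\medskip

\textbf{Step 2. Vanishing of determinants.}

The sequence $y_n=g^{\circ n}(y_0)$ is a critical orbit of $g$, and $\hc(g)=\hc(f)$. We have $x_n=\Phi_n(\bz)$ and $y_n=\Phi_n(\bw)$ for a polynomial $\Phi_n$ over $\Z$ independent of $j$. So \eqref{eq:W} and \eqref{eq:frob} give, for each fixed $n$,
\begin{equation}\label{eq:xy}
|x_n|_v\leq1+o(1)\quad\text{and}\quad|y_n-x_n^q|_v\leq\delta+o(1)\quad(v\in W).
\end{equation}
Consider the lower set $I=\{(i,l)\in\Z_{\geq0}^2\colon i+ql<D\}$. We have $\#I\leq D^2$, while $\Sigma=\sum_{(i,l)\in I}l$ is asymptotic to $D^3/(6q^2)$ as $D\to\infty$. Fix $D\geq2$ so large that
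\begin{equation}\label{eq:D}
\mu_0\,\Sigma\log(1/\delta)>CD^2\log D,
\end{equation}
where $C$ is the constant of Lemma~\ref{lem:det}.

Fix any $\sN\subseteq\Z_{\geq0}$ with $\#\sN=\#I$. For $(i,l)\in I$, the difference $X^i(Y-X^q)^l-X^iY^l$ is a combination of monomials $X^{i'}Y^{l'}$ with $(i',l')\in I$ and $l'<l$. Hence $\Delta_{I,\sN}=\det\bigl(x_n^i(y_n-x_n^q)^l\bigr)$, and \eqref{eq:xy} gives
\[
|\Delta_{I,\sN}|_v\leq\delta^\Sigma+o(1)\quad(v\in W).
\]
On the other hand, $h(\Delta_{I,\sN})\leq CD^2\log D+o(1)$ by Lemma~\ref{lem:det}. In view of \eqref{eq:liou} and \eqref{eq:D}, we conclude that for each fixed $\sN$,
\begin{equation}\label{eq:van}
\Delta_{I,\sN}=0\quad\text{for all large }j.
\end{equation}

\medskip

\textbf{Step 3. A place that separates the orbit.}

Fix $0\leq n<n'$ and $0<\theta<1$, and let
\[
W'=\{v\in W\colon|x_n-x_{n'}|_v\leq\theta\}.
\]
We claim that $\mu(W')\to0$ as $j\to\infty$. Fix $M\geq2$, and let $V$ be the Vandermonde determinant of the $M$ points $x_{n+i(n'-n)}$ with $0\leq i<M$. As a polynomial in $\bz$ over $\Z$, the difference of any two of these points is divisible by $x_n-x_{n'}$. So $|V|_v\leq\theta^{M(M-1)/2}+o(1)$ for $v\in W'$. By \eqref{eq:dist}, $V\neq0$ for large $j$. Now \eqref{eq:liou} and Lemma~\ref{lem:det}, for the lower set $\{0,\ldots,M-1\}\times\{0\}$, give
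\[
\frac{M(M-1)}{2}\,\log(1/\theta)\,\limsup_{j\to\infty}\mu(W')\leq CM\log M.
\]
Letting $M\to\infty$ proves the claim.

Since $\mu(W)\geq\mu_0$, it follows that for each $N\geq2$ and all large $j$, some $v\in W$ satisfies $|x_n-x_{n'}|_v>1-1/N$ for all $0\leq n<n'\leq N$. After passing to a subsequence, and in view of \eqref{eq:xy}, we can therefore choose a place $v_j\in W$ for each $j$ such that
\begin{equation}\label{eq:sep}
\lim_{j\to\infty}|x_n-x_{n'}|_{v_j}=1\quad\text{for all }n\neq n'.
\end{equation}

\medskip

\textbf{Step 4. Passage to the limit.}

Extend each $v_j$ to $\olQ$, and fix a nonprincipal ultrafilter $\omega$ on the set of indices $j$. Let $\Omega$ be the ring of sequences $(u_j)$ in $\olQ$, two sequences being identified when they agree on a member of $\omega$. This is an algebraically closed field of characteristic zero. For $u=(u_j)\in\Omega$, put $|u|=\lim_\omega|u_j|_{v_j}\in[0,\infty]$. By the ultrametric inequality, $\sO=\{u\colon|u|\leq1\}$ is a ring. Since $|1/u|=1/|u|$ for $u\neq0$, it is a valuation ring of $\Omega$ with maximal ideal $\{u\colon|u|<1\}$. Its residue characteristic is $p$.

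Regard the sequences $a_i,b_i,x_n,y_n$ as elements of $\Omega$. By \eqref{eq:W}, they lie in $\sO$ and satisfy hypothesis (i) of Proposition~\ref{prop:rigid}. Hypothesis (ii) holds by \eqref{eq:sep}, and (iii) by Step~1. By \eqref{eq:van}, all maximal minors of the matrix
\[
\left(x_n^iy_n^l\right)_{n\geq0,\,(i,l)\in I}
\]
vanish in $\Omega$, so its columns are linearly dependent. Thus a nonzero polynomial in $\Omega[X,Y]$ vanishes at every $(x_n,y_n)$. This contradicts Proposition~\ref{prop:rigid}.
\end{proof}

\end{document}
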